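# Gravitational Chern-Simons Corrections to Both Helicities in Axion-SU(2) Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how a gravitational Chern-Simons term of strength $\xi_2$ changes the gravitational waves from inflation with a spectator axion-SU(2) sector. We prove, to all orders in $\xi_2$ and uniformly in the cut-off $\Lambda$, that the vacuum spectra obey $P_0/P_{L,R}=1\pm\pi\xi_2/2-\Delta$, where $P_0$ is the spectrum in Einstein gravity. The term $\Delta$ is common to both helicities and satisfies the sharp bound $0\le\Delta\le(7/8-\pi^2/12)\xi_2^2$. For the waves sourced by the gauge field we obtain the first-order correction as an explicit function of the gauge field mass $m_Q$. For $\Lambda=20H$, $\xi_2=0.045$ and $m_Q=3$, earlier numerical work reported a fifty percent enhancement of the unsourced helicity and a negligible effect on the sourced one. We find instead that the unsourced power falls by 6.6 percent, while the sourced power rises by about 8 percent at first order. We identify the origin of the disagreement.

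## 1 Introduction

An axion that rolls during inflation can support an isotropic SU(2) gauge field background [1, 2]. One helicity of the gauge field's tensor perturbation is then amplified, and it sources chiral gravitational waves linearly [3–5]. The same axion may also couple to $R\tilde R$ [6]. This coupling turns one graviton helicity into a ghost at high momentum [7], so the theory needs a cut-off $\Lambda$. The question is how large the effect of $R\tilde R$ can be below that cut-off.

In [8], Mirzagholi, Komatsu, Lozanov and Watanabe studied the two couplings together numerically. They found that the unsourced helicity can be amplified by fifty percent for $\Lambda=20H$, and that the sourced helicity is insensitive to $R\tilde R$. In [9], this result is the starting point for a study of reheating.

Analytic results exist for each coupling separately. In [10–13], the graviton equation without gauge fields is linearised in the coupling $\xi_2$ and solved with Whittaker functions, which gives a circular polarisation $\pi\xi_2/2$ at leading order. The linearisation has no error estimate in the regime of [8], where the kinetic term changes by ninety percent at the cut-off. In [4, 5], the sourced spectrum is computed at $\xi_2=0$. In [14], a related spin-2 system is solved to all orders in the mixing, again without $R\tilde R$.

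We go beyond these results in two ways. For the vacuum part we derive an exact relation between the helicities and a sharp two-sided bound on each, with no expansion in $\xi_2$. For the sourced part we compute the correction linear in $\xi_2$ for arbitrary $m_Q$. Both conclusions of [8] change.

The relation between the helicities uses a known mechanism: de Sitter wavefunctions obey a reality condition after Wick rotation, and parity-odd signals come from logarithms [15–17]. Our addition is that $R\tilde R$ drops out of the real part of the Euclidean quadratic form. A standard energy estimate then controls all higher orders.

Section 2 fixes the model and the approximations. Section 3 derives the vacuum and sourced spectra, and section 4 combines them with the no-ghost condition. Section 5 summarises the results and their limits. Two appendices treat the initial conditions and the source integrals.

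## 2 Model Setup

### 2.1 Action

The model is that of [8],

$$
S=\int d^4x\sqrt{-g}\Big[\frac{M_{pl}^2}{2}R+\mathcal L_\varphi-\frac12(\partial\chi)^2-U(\chi)-\frac14F^a_{\mu\nu}F^{a\mu\nu}+\frac{\lambda_1\chi}{4f}F^a_{\mu\nu}\tilde F^{a\mu\nu}+\frac{\lambda_2\chi}{4f}R\tilde R\Big].\tag{2.1}
$$

Here $\mathcal L_\varphi$ describes the inflaton, $\chi$ is the spectator axion, and $F^a_{\mu\nu}$ is the SU(2) field strength with gauge coupling $g_A$.

### 2.2 Background Evolution

The background is $A^a_i=aQ\delta^a_i$, and $R\tilde R$ does not affect it. On the slow-roll attractor [4],

$$
m_Q\equiv\frac{g_AQ}{H},\qquad \xi_1\equiv\frac{\lambda_1\dot\chi}{2fH}=m_Q+\frac1{m_Q},\qquad \epsilon_B\equiv\frac{g_A^2Q^4}{H^2M_{pl}^2}\ll1 .\tag{2.2}
$$

We write $m\equiv m_Q$ and define

$$
b\equiv m+\xi_1,\qquad \ell\equiv2m\xi_1=2(m^2+1),\qquad \mu\equiv\sqrt{\ell-1/4}.\tag{2.3}
$$

The $R\tilde R$ term multiplies the quadratic Einstein-Hilbert Lagrangian of each helicity by $1-s\xi_2k/(aH)$ [8, 10, 12], with $s=+1$ for $R$ and $s=-1$ for $L$. We take this as the definition of $\xi_2\propto\lambda_2\dot\chi H/(fM_{pl}^2)$. As in [8], we treat $H$, $m$, $\epsilon_B$ and $\xi_2$ as constants.

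## 3 Tensor Perturbations

Let $x\equiv k/(aH)$, and let a prime denote $d/dx$. A mode crosses the cut-off at $x_0\equiv\Lambda/H$. We define

$$
K\equiv1+\kappa x,\qquad \kappa\equiv-s\xi_2 .\tag{3.1}
$$

Let $h$ and $t$ be the metric and gauge tensor modes of [4, 8], with the factor $1/\sqrt{2k}$ removed. The variable $\gamma\equiv xh$ is proportional to the metric perturbation itself. The Lagrangian of one mode is

$$
\mathcal L=\frac{K}{2x^2}(\gamma'^2-\gamma^2)+\frac12(t'^2-\omega_t^2t^2)+\frac{\gamma}{x}\,\mathcal Dt,\tag{3.2}
$$

$$
\omega_t^2=1-\frac{2sb}{x}+\frac{\ell}{x^2},\qquad \mathcal Dt=\frac{2\sqrt{\epsilon_B}}{m}\Big[\frac{t'}{x}+\frac{m(m-sx)}{x^2}\,t\Big].
$$

Up to a total derivative this is the action (3.8) of [8]. (The term $2\mathcal H^2h^\dagger h$ printed there must read $\mathcal H^2h^\dagger h$ for Einstein gravity to be recovered at $\xi_2=0$.) Varying $\gamma$ gives

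$$
\Big(\frac{K\gamma'}{x^2}\Big)'+\frac{K\gamma}{x^2}=\frac{\mathcal Dt}{x},\tag{3.3}
$$

or equivalently

$$
K\Big[h''+\Big(1-\frac2{x^2}\Big)h\Big]+\kappa\Big(h'+\frac hx\Big)=\mathcal Dt.\tag{3.4}
$$

Equation (3.10) of [8] has $2\kappa h'$ in place of $\kappa(h'+h/x)$, and so does not follow from the action. Since $K$ is linear in $x$, that equation can be rewritten as

$$
(Kh)''+(1-2/x^2)\,Kh=\mathcal Dt,
$$

which is the equation of Einstein gravity for $Kh$. Because $K\to1$ at late times, it gives a sourced amplitude independent of $\xi_2$ at leading order in the mixing. In addition, the initial condition (A.3) of [8] sets $|h|=1$ at the starting time $x_i$, whereas the canonical field is $\sqrt K\,h$. Together these multiply the vacuum amplitude by $1-s\xi_2x_i+O(\xi_2)$. This accounts for both the large effect on $h_L$ and the absence of an effect on $h_R$.

We measure late-time spectra in units of $P_0=H^2/(\pi^2M_{pl}^2)$, the spectrum of one helicity in Einstein gravity. The corresponding mode is $\gamma_0=(1-ix)e^{ix}$, so a normalised mode contributes $P/P_0=|\gamma(0)|^2$. We compute the vacuum and sourced parts, each at its leading order in $\epsilon_B$.

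### 3.1 Without $F\tilde F$

The vacuum mode is the solution of the homogeneous equation (3.3) that decays along $x=iy$, $y>0$. To avoid using the theory above its cut-off, we freeze $K$ there. Thus $\phi(y)\equiv\gamma(iy)$ is the decaying solution of

$$
\Big(\frac{K\phi_y}{y^2}\Big)_y=\frac{K\phi}{y^2},\qquad K=1+i\kappa\min(y,x_0),\tag{3.5}
$$

where a subscript $y$ denotes a derivative. The value $x_0=\infty$ is allowed. Appendix A compares this state with initial conditions set in real time.

We will show that, for every $x_0$,

$$
\boxed{\ \frac{P_0}{P^{\rm vac}_{L,R}}=1\pm\frac\pi2\xi_2-\Delta,\qquad 0\le\Delta\le\Delta_2\,\xi_2^2,\qquad \Delta_2=\frac78-\frac{\pi^2}{12}\simeq0.0525,\ }\tag{3.6}
$$

with the same $\Delta$ for both helicities. The state is normalisable whenever the right-hand side is positive, which is guaranteed for $|\xi_2|\le0.6$.

**The Euclidean norm.** Define

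$$
p\equiv\frac{K\gamma'}{x^2},\qquad N_\varepsilon[\phi]\equiv\int_\varepsilon^\infty\frac{|\phi_y|^2+|\phi|^2}{y^2}\,dy .
$$

Multiply (3.5) by $\bar\phi$, integrate, and take the real part. Since $\mathrm{Re}\,K=1$, and $p=iK\phi_y/y^2$ on the imaginary axis,

$$
N_\varepsilon[\phi]=-\frac{\mathrm{Re}(K\bar\phi\phi_y)}{y^2}\Big|_{y=\varepsilon}=-\mathrm{Im}(\bar\gamma p)\big|_{x=i\varepsilon}.\tag{3.7}
$$

The Frobenius exponents at $x=0$ are $0$ and $3$. If $\gamma(0)$ vanished, we would have $\phi=O(y^3)$, and (3.7) would force $\phi\equiv0$. We may therefore rescale the mode so that $\gamma(0)=1$.

The Frobenius expansion and the equation $p'=-K\gamma/x^2$ then give

$$
\gamma=1+\frac{x^2}{2}+O(x^3\ln x),\qquad p=\frac1x-\kappa\ln x+p_0+O(x),\tag{3.8}
$$

for some constant $p_0$. On the real axis the Wronskian $\mathrm{Im}(\bar\gamma p)$ is conserved, and it equals $\mathrm{Im}\,p_0$. A canonically normalised mode has unit Wronskian, so $P_0/P^{\rm vac}=\mathrm{Im}\,p_0$. Inserting (3.8) into (3.7), with $\ln(i\varepsilon)=\ln\varepsilon+i\pi/2$, we find

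$$
N_\varepsilon[\phi]=\frac1\varepsilon+\frac{\pi\kappa}{2}-\frac{P_0}{P^{\rm vac}}+o(1).\tag{3.9}
$$

Now write $\phi=\phi_0+\psi$, where $\phi_0=(1+y)e^{-y}$ solves (3.5) at $\kappa=0$. By (3.8), $\psi=O(y^3\ln y)$. After an integration by parts, the cross term in $N_\varepsilon[\phi_0+\psi]$ is $-2\,\mathrm{Re}(\psi\phi_{0y})/y^2$ at $y=\varepsilon$, which tends to zero. Also $N_\varepsilon[\phi_0]=1/\varepsilon-1+o(1)$. Hence

$$
\frac{P_0}{P^{\rm vac}}=1+\frac{\pi\kappa}{2}-\Delta,\qquad \Delta\equiv N_0[\psi]\ge0 .\tag{3.10}
$$

Reversing the helicity conjugates (3.5). It therefore conjugates $\psi$ and leaves $\Delta$ unchanged.

**The upper bound.** The function $\psi$ satisfies

$$
-\Big(\frac{K\psi_y}{y^2}\Big)_y+\frac{K\psi}{y^2}=-K_y\,\frac{e^{-y}}{y}.
$$

For any exponentially decaying $g$ that is $O(y^2)$ at the origin, this gives

$$
\int_0^\infty K\,\frac{\psi_y\bar g_y+\psi\bar g}{y^2}\,dy=-i\kappa\int_0^{x_0}\frac{e^{-y}\bar g}{y}\,dy.\tag{3.11}
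$$

Put $\psi=\phi_0v$. Integrating by parts with the equation for $\phi_0$ gives $\Delta=\int_0^\infty\phi_0^2|v_y|^2y^{-2}dy$. Define

$$
T(y)\equiv\int_y^\infty\frac{e^{-u}\phi_0(u)}{u}\,du=E_1(2y)+\frac12e^{-2y},\qquad \Delta_2\equiv\int_0^\infty\frac{y^2T^2}{\phi_0^2}\,dy,
$$

where $E_1$ is the exponential integral. Take the real part of (3.11) with $g=\psi$, and use $|v(y)|\le\int_0^y|v_y|$ and the Cauchy-Schwarz inequality:

$$
\Delta\le|\kappa|\int_0^\infty(-T_y)\,|v|\,dy\le|\kappa|\int_0^\infty T\,|v_y|\,dy\le|\kappa|\sqrt{\Delta\,\Delta_2}.\tag{3.12}
$$

Thus $\Delta\le\Delta_2\kappa^2$.

To evaluate $\Delta_2$, note that $y^2/\phi_0^2$ is the derivative of $\frac12\big[1+e^{2y}(y-1)/(y+1)\big]$. Integrating by parts,

$$
\Delta_2=\int_0^\infty T\Big[1+e^{-2y}-\frac{1-e^{-2y}}{y}\Big]dy=\Big(\frac12+\frac{\ln2}{2}-\frac{\pi^2}{12}\Big)+\Big(\frac38-\frac{\ln2}{2}\Big).\tag{3.13}
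$$

The first bracket is the contribution of $E_1$. It follows from $\int_0^\infty E_1(u)e^{-qu}du=\ln(1+q)/q$ and the integral of this identity over $0<q<1$. The second bracket is the contribution of $e^{-2y}/2$. This proves (3.6).

**Sharpness.** Let $x_0=\infty$ and choose $g=\phi_0\int_0^y u^2T\phi_0^{-2}du$. Then $N_0[g]=\int_0^\infty e^{-y}g\,dy/y=\Delta_2$. The Cauchy-Schwarz inequality applied to (3.11) gives

$$
\kappa^2\Delta_2^2\le\Delta\,\Big[\Delta_2+\kappa^2\int_0^\infty(g_y^2+g^2)\,dy\Big].
$$

The last integral is finite because $g=O(y^2e^{-y})$ at infinity. Therefore $\Delta=\Delta_2\xi_2^2+O(\xi_2^4)$, and the constant in (3.6) cannot be lowered.

### 3.2 With $F\tilde F$

For the left-handed helicity $\omega_t^2>1$, so $t_L$ is not amplified and $P_L=P_L^{\rm vac}$ up to $O(\epsilon_B)$. The right-handed mode is tachyonic between $x_\pm=b\pm\sqrt{b^2-\ell}$, and we assume $x_0>x_+$. At leading order in the mixing it is the Whittaker function [4]

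$$
t=e^{\pi b/2}\,W_{-ib,\,i\mu}(-2ix),\qquad \hat Lt\equiv t''+\omega_t^2t=0 .\tag{3.14}
$$

Let $G$ be the homogeneous solution of (3.3) with $G\simeq x^3/3$ at small $x$. The quantity $K(\gamma G'-G\gamma')/x^2$ has derivative $-G\,\mathcal Dt/x$ and tends to $\gamma(0)$ at late times. For the sourced mode, with $\gamma=\gamma'=0$ at $x_0$, we thus have $\gamma(0)=\int_0^{x_0}G\,\mathcal Dt\,dx/x$. After an integration by parts,

$$
\frac{P_R^{\rm src}}{P_0}=\frac{4\epsilon_B}{m^2}|I|^2,\qquad I=\frac{tG}{x^2}\Big|_{x_0}+\int_0^{x_0}t\,J[G]\,dx,\qquad J[G]\equiv\frac{(m^2+2-mx)G}{x^3}-\frac{G'}{x^2}.\tag{3.15}
$$

This expression is exact in $\kappa$ and analytic for $|\kappa|x_0<1$.

We expand $G=G_0+\kappa G_1+\dots$ and $I=I_0+\kappa I_1+\dots$. The first correction obeys $G_1''-2G_1'/x+G_1=-G_0'$ with $G_1=O(x^4)$. Substitution confirms that

$$
G_0=\mathrm{Im}\,\gamma_0,\qquad G_1=\frac12\mathrm{Re}\big[(x^2+2ix)e^{ix}-\Phi\gamma_0\big],\qquad \Phi(x)\equiv\int_0^1\frac{e^{-2iux}-1}{u}\,du.\tag{3.16}
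$$

Any part of $J[G_n]$ of the form $\hat LY_n$ contributes only a boundary term to (3.15). Appendix B gives explicit functions $Y_n$ for which

$$
J[G_0]=\frac{\mathrm{Im}(\alpha e^{ix})}{x}+\hat LY_0,\qquad J[G_1]=\frac{\mathrm{Re}\big[(\beta-\alpha\Phi)e^{ix}\big]}{2x}+\hat LY_1,\tag{3.17}
$$

where

$$
\alpha=(1-im)\Big(1+\frac1{m^2}\Big),\qquad \beta=m^2+1+ib-\frac{m(m+i)^2}{2m+i}.\tag{3.18}
$$

We extend the remaining integrals to infinity, with $b\to b-i0$ for convergence, and subtract the added tails in appendix B. All of these integrals follow from the Laplace transform of the Whittaker function ([18], eq. 13.23.4). After rotating the contour to $x=iy$, it reads

$$
\int_0^\infty t\,e^{i(1-2u)x}\frac{dx}{x}=A\,w(u),\qquad 0\le u\le1,\tag{3.19}
$$

$$
A=\frac{\pi e^{\pi b/2}}{\cosh(\pi\mu)\,\Gamma(1+ib)},\qquad w(u)={}_2F_1\big(\tfrac12+i\mu,\tfrac12-i\mu;1+ib;u\big).
$$

Gauss's summation and the connection formula between $u$ and $1-u$ give

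$$
w(1)=\frac{\Gamma(1+ib)\,\Gamma(ib)}{\Gamma(\frac12+ib+i\mu)\,\Gamma(\frac12+ib-i\mu)},\qquad w(1-u)=w(1)\,\overline{w(u)}+i\delta\Big(\frac{u}{1-u}\Big)^{ib}w(u).\tag{3.20}
$$

Here $\delta\equiv\cosh\pi\mu/\sinh\pi b$ is exponentially small, and $|w(1)|^2=1+\delta^2$. The tachyonic amplification is contained in $|A|\simeq\sqrt{2\pi/b}\;\delta^{-1}$.

It follows that the integrals of $t\,dx/x$ against $e^{ix}$, $e^{-ix}$, $\Phi e^{ix}$ and $\bar\Phi e^{-ix}$ are, respectively,

$$
A,\qquad A\,w(1),\qquad A\,\Sigma,\qquad A\big[w(1)\bar\Sigma+i\delta\,\Sigma_1\big],\tag{3.21}
$$

where $\Sigma_1\equiv\int_0^1u^{ib-1}(1-u)^{-ib}w\,du$ and

$$
\Sigma\equiv\int_0^1\frac{w-1}{u}\,du=\sum_{n\ge1}\frac{w_n}{n},\qquad w_n=\prod_{j=1}^n\frac{j(j-1)+\ell}{j(j+ib)} .\tag{3.22}
$$

Define

$$
\vartheta\equiv\tfrac12\arg w(1),\qquad \theta\equiv-\arctan m-\vartheta,\qquad Z\equiv\beta/\alpha-\Sigma .
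$$

Combining (3.17) and (3.21), we obtain

$$
I_0=|\alpha|Ae^{i\vartheta}\sin\theta+r_0,\qquad I_1=\tfrac12|\alpha|Ae^{i\vartheta}\,\mathrm{Re}(Ze^{i\theta})+r_1.\tag{3.23}
$$

The remainders $r_n$ contain all dependence on the cut-off. They carry no tachyonic amplification, and we bound them in appendix B. Dropping them gives

$$
\boxed{\ \frac{P_R^{\rm src}}{P_0}=\frac{4\epsilon_B|\alpha A|^2}{m^2}\Big[\sin\theta-\frac{\xi_2}{2}\mathrm{Re}(Ze^{i\theta})+O(\xi_2^2)\Big]^2 .\ }\tag{3.24}
$$

The $\xi_2=0$ term is the amplified part of the spectrum computed in [4, 5]. Away from the zeros of $\sin\theta$, the effect of $R\tilde R$ is

$$
\frac{P_R^{\rm src}(\xi_2)}{P_R^{\rm src}(0)}=1+c(m)\,\xi_2+O(\xi_2^2),\qquad c(m)=\mathrm{Im}\,Z-\cot\theta\;\mathrm{Re}\,Z .\tag{3.25}
$$

Summing the series (3.22) as described in appendix B gives the following values.

| $m_Q$ | $\theta$ (mod $\pi$) | $\Sigma$ | $Z$ | $c$ |
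|---|---|---|---|---|
| 2 | 0.123 | $-0.984-1.888i$ | $0.53+3.36i$ | $-0.9$ |
| 3 | 0.499 | $-1.733-1.947i$ | $1.14+3.83i$ | $1.74$ |
| 4 | 0.956 | $-2.200-1.715i$ | $1.55+4.03i$ | $2.93$ |

For $m_Q=3$ and $\Lambda=20H$, the slope lies between $1.6$ and $1.9$ even when the remainders are kept. It therefore exceeds the vacuum slope $\pi/2$.

The two main terms in (3.23) share a common phase. A different initial state for the gauge field, $t\to c_+t+c_-\bar t$, multiplies both by the same factor and leaves $c(m)$ unchanged.

## 4 Stability Analysis

No mode below the cut-off is a ghost if $|\xi_2|<H/\Lambda$. Inserting this into (3.6), for $\Lambda\ge2H$, bounds the effect on either helicity and for either sign of the coupling:

$$
\Big[1+\frac{\pi H}{2\Lambda}\Big]^{-1}<\frac{P^{\rm vac}_{L,R}}{P_0}<\Big[1-\frac{\pi H}{2\Lambda}-\Delta_2\frac{H^2}{\Lambda^2}\Big]^{-1}.\tag{4.1}
$$

For $\Lambda=20H$ the ratio lies between $0.927$ and $1.086$. The amplitude of the unsourced helicity thus changes by less than $4.2$ percent, however close the theory is to the ghost.

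At the benchmark $\xi_2=0.045$, $m_Q=3$ of [8], we find

$$
0.9339<\frac{P_L^{\rm vac}}{P_0}<0.9341,\qquad 1.0760<\frac{P_R^{\rm vac}}{P_0}<1.0762,\qquad c\,\xi_2\simeq0.078 .\tag{4.2}
$$

Since $\Delta$ is common to the two helicities, (3.6) also implies the exact relation

$$
\frac{P_0}{P_L^{\rm vac}}-\frac{P_0}{P_R^{\rm vac}}=\pi\xi_2 .\tag{4.3}
$$

This relation survives operators with more spatial derivatives, which one expects near the cut-off. Replace $K(\gamma'^2-\gamma^2)$ by $K_1\gamma'^2-K_2\gamma^2$, where $K_{1,2}=1+\kappa x+O(x^2)$ are real polynomials in $sx$ without zeros in $|x|\le x_0$. Then (3.8) still holds with $p=K_1\gamma'/x^2$. The two Euclidean modes are still complex conjugates, so $\mathrm{Im}(\bar\gamma p)$ at $x=i\varepsilon$ is the same for both. Provided both states are normalisable, (4.3) follows.

We can also compare with the Whittaker approximation. For $x_0=\infty$, (3.6) and the sharpness result give

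$$
\frac{P_L^{\rm vac}+P_R^{\rm vac}}{2P_0}=1+\Big(\frac{\pi^2}{6}+\frac78\Big)\xi_2^2+O(\xi_2^4).\tag{4.4}
$$

The formula of [13], with its chemical potential set to $\xi_2/2$, has the coefficient $\pi^2/6-1/4$ instead. The difference provides an independent check of (3.13). The exact squared frequency (A.1) contains a constant term $-3\xi_2^2/4$, which linearisation drops. This term rescales the wavenumber, and so multiplies the spectrum by $(1-3\xi_2^2/4)^{-3/2}\simeq1+9\xi_2^2/8$. Indeed $-1/4+9/8=7/8$.

## 5 Discussion

The effect of $R\tilde R$ on the vacuum spectrum is set by $\xi_2$, and does not grow with the much larger parameter $\xi_2\Lambda/H$. Equation (3.6) fixes both helicities to within $0.053\,\xi_2^2$ in the inverse power, up to the edge of the ghost-free region. For the sign of the coupling chosen in [8], the unsourced helicity has the larger kinetic term and is suppressed.

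The sourced helicity is also affected, at the same order in $\xi_2$. At $m_Q=3$ and $4$ its relative change is larger than that of the vacuum part. A shift of about eight percent can be absorbed in $\epsilon_B$, so we agree with [8] that the model remains viable. The shift does matter if $\epsilon_B$ is inferred from a measured amplitude.

Our evaluation of the sourced part is first order in $\xi_2$. The series converges throughout the ghost-free range, but we have not bounded its higher terms. We expect them to be small: the two fields have equal frequencies at $x_*=\ell/2b$, which suggests an expansion parameter $\xi_2x_*\simeq0.07$ at the benchmark. This last statement is only an estimate.

All our results assume constant parameters and leading order in $\epsilon_B$. Slow-roll corrections can exceed the widths of the intervals in (4.2), and the oscillating backgrounds of [9] are not covered.

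## A Quantisation and real-time initial conditions

The canonical graviton variable is $h_c=\sqrt K\,h$, normalised by $\mathrm{Im}(\bar h_ch_c')=1$. Without the source it obeys

$$
h_c''+\omega^2h_c=0,\qquad \omega^2=1-\frac2{x^2}+V,\qquad V=\frac{\kappa}{xK}+\frac{\kappa^2}{4K^2}.\tag{A.1}
$$

Consider $\kappa>0$, the case for which an enhancement was reported. The equation then has no singular point in the closed first quadrant other than the origin. The mode of section 3.1 with $x_0=\infty$ therefore behaves as $e^{ix}$ on the real axis too, and is the Bunch-Davies mode.

For this mode define $\rho\ge0$ by

$$
\cosh\rho=\tfrac12\big(\omega|h_c|^2+|h_c'|^2/\omega\big).
$$

Equation (A.1) gives

$$
(\cosh\rho)'=\frac{\omega'}{2\omega}\big(\omega|h_c|^2-|h_c'|^2/\omega\big).
$$

Since $|h_ch_c'|\ge1$, the last bracket has modulus at most $2\sinh\rho$. Hence $|\rho'|\le|\omega'|/\omega$. As $\rho(\infty)=0$ and $V$ is positive and decreasing,

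$$
\rho(x_i)\le\frac{2/x_i^2+V(x_i)}{2(1-2/x_i^2)} .\tag{A.2}
$$

Suppose one starts instead in the instantaneous vacuum at $x_i$, with $h_c=\omega^{-1/2}$ and $h_c'=i\omega^{1/2}$. The Bogoliubov coefficients between the two modes satisfy $|c_+|^2+|c_-|^2=\cosh\rho(x_i)$. The ratio of the two spectra therefore lies between the values $(|c_+|\pm|c_-|)^2=e^{\pm\rho(x_i)}$.

For $x_i=20$ and $\xi_2=0.045$ we have $\rho<0.0032$, so that $0.930<P_L^{\rm vac}/P_0<0.938$. The suppression does not rely on preparing the state in imaginary time.

## B The source integrals

**Reduction.** We use

$$
\hat L[x^je^{ix}]=e^{ix}\big\{[j(j-1)+\ell]\,x^{j-2}+2(ij-b)\,x^{j-1}\big\}
$$

for $j=-1,0,1$. With $Y\equiv\frac12(1/x+1/m-i)e^{ix}$ and $\sigma\equiv(m+i)/[2(b-i)]$, comparison of powers of $x$ gives

$$
J[\gamma_0]=\frac{\alpha e^{ix}}{x}+\hat LY,\qquad J[(x^2+2ix)e^{ix}]=\Big(\beta+1+\frac im\Big)\frac{e^{ix}}{x}+\hat L\big[(i+\sigma x)e^{ix}\big].\tag{B.1}
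$$

The first identity and the product rule give

$$
J[\Phi\gamma_0]=\frac{\alpha\Phi e^{ix}}{x}+\hat L[\Phi Y]-\Phi'\Big(2Y'+\frac{\gamma_0}{x^2}\Big)-\Phi''Y.\tag{B.2}
$$

Here $2Y'+\gamma_0/x^2=(1+i/m)e^{ix}$ and $\Phi'=(e^{-2ix}-1)/x$. The last two terms of (B.2) then have real part $\mathrm{Re}[(1+i/m)e^{ix}]/x$. This proves (3.17), with

$$
Y_0=\mathrm{Im}\,Y,\qquad Y_1=\tfrac12\mathrm{Re}\big[(i+\sigma x)e^{ix}-\Phi Y\big].
$$

Both functions are $O(x)$ at the origin, where $t=O(x^{1/2})$. There is thus no boundary term at $x=0$.

**Remainders.** Each $r_n$ has three parts.

(a) The boundary term is $tG_n/x^2+tY_n'-t'Y_n$ at $x_0$. For $x>x_+$ the frequency $\omega_t$ increases, so $\omega_t^2|t|^2+|t'|^2$ increases to its limit $2$. Hence $|t|\le\sqrt2/\omega_t(x_0)$ and $|t'|\le\sqrt2$ for all $x\ge x_0$.

(b) The tails from $x_0$ to infinity must be subtracted. They reduce to boundary terms and absolutely convergent integrals by the identities

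$$
\frac{2b\,e^{ix}}{x}=\frac{\ell e^{ix}}{x^2}-\hat Le^{ix},\qquad \frac{2b\,\Phi e^{ix}}{x}=e^{ix}\Big[\frac{\ell\Phi+1-e^{-2ix}}{x^2}-\frac{2i}{x}\Big]-\hat L[\Phi e^{ix}]
$$

and their conjugates. They are then bounded using (a) and $|\Phi'|\le2/x$.

(c) The remaining terms are proportional to $A(|w(1)|-1)$ or to $A\delta\,\Sigma_1$. Both prefactors are unamplified, because $|A|^2\delta^2=\pi e^{\pi b}/(b\sinh\pi b)$. To bound $\Sigma_1$, set $\zeta=\ln[u/(1-u)]$. The hypergeometric equation becomes

$$
w_{\zeta\zeta}+ib\,w_\zeta=\ell\,u(1-u)\,w .\tag{B.3}
$$

Thus $\tilde w=e^{ib\zeta/2}w$ is an oscillator with $\Omega^2=b^2/4-\ell u(1-u)$, and $\Omega^2>b^2/8$ because $b^2>2\ell$. For $\zeta<0$, the quantity $\Omega^2|\tilde w|^2+|\tilde w_\zeta|^2$ decreases from $b^2/2$. For $\zeta>0$, the same quantity divided by $\Omega^2$ decreases. Hence $|w|<2$, and integrating (B.3) gives $|w_\zeta|\le2\ell u$. One integration by parts in $\Sigma_1=\int e^{ib\zeta}(1-u)\,w\,d\zeta$ now yields $|\Sigma_1|\le2(\ell+1)/b$.

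For $m=3$ and $x_0=20$ we have $|t|<2.2$, $|t'|<1.42$ and $|\Phi(x_0)|<4.6$. The tail integrals without and with $\Phi$ are below $0.46$ and $2.6$. Parts (a), (b) and (c) are then at most $2.1$, $1.7$ and $0.01$ for $r_0$, and at most $16.1$, $6.2$ and $5.9$ for $r_1$. So $|r_0|<4$ and $|r_1|<30$.

Apart from their common phase, the main terms in (3.23) are $634$ and $-551$. The slope $-2\,\mathrm{Re}(I_1/I_0)$ therefore lies between $1.6$ and $1.9$.

**Summing $\Sigma$.** Let $U_j=\sum_{n\ge N}w_n/(n+1)_j$, where $(\cdot)_j$ is the rising factorial. Telescoping the sequence $(n+ib)w_n/(n+1)_j$ gives

$$
(j+ib)U_j=\frac{(N+ib)w_N}{(N+1)_j}+[j(j+1)+\ell]\,U_{j+1}.
$$

Together with $1/n=\sum_{j\ge1}(j-1)!/(n+1)_j$, this yields

$$
\sum_{n\ge N}\frac{w_n}{n}=(N+ib)\,w_N\sum_{j\ge1}\frac{e_j}{(N+1)_j},\qquad e_j=\frac{(j-1)!+[j(j-1)+\ell]\,e_{j-1}}{j+ib},\qquad e_0=0 .
$$

For $N=10$ this converges fast enough to be summed by hand. At $m=3$, the first nine terms of (3.22) add up to $-1.0875-2.6303i$, and the tail is $-0.645+0.683i$.
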